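\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{RE}{Random Experiment}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\real}{\mathbb R}
\newcommand{\ent}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\title{Perfect difference families with block size five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $(v,k,1)$ perfect difference family is a collection of $k$-sets of integers whose positive differences are $1,2,\ldots,(v-1)/2$, each occurring once. The possible orders $v$ are known for $k=3$ and $k=4$, and there are no such families for $k\ge6$. We settle the remaining case for all large orders: a $(v,5,1)$ perfect difference family exists if and only if $v\equiv1\pmod{40}$. For large $t$, this decides when the windmill made of $t$ copies of $K_5$ is graceful, and it gives the minimum scope of a difference triangle set with $t$ rows of five marks. We deduce these results from a decomposition theorem for dense sets of integers that applies to every $5$-colorable graph.
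\end{abstract}

\maketitle

\section{Introduction}

Write $[N]$ for the set of positive integers that are at most $N$, and let $v=2N+1\ge3$. A {\em $(v,k,\lambda)$ perfect difference family}, or {\em $(v,k,\lambda)$-PDF}, is a collection of $k$-sets of integers such that every element of $[N]$ occurs exactly $\lambda$ times as a difference within one of the sets, and no other positive difference occurs. For example, $\{0,1,4,6\}$ is a $(13,4,1)$-PDF. The following problem goes back to the work of Bermond, Kotzig and Turgeon~\cite{BKT} on the spacing of movable antennas in radio astronomy (see also~\cite{Bermond} and the survey~\cite{Abrham}).

\begin{problem}\label{prob}
For which $v$ and $k\ge3$ is there a $(v,k,1)$-PDF?
\end{problem}

For $k=3$ the answer is $v\equiv1,7\pmod{24}$, by the sequences of Skolem~\cite{Skolem}. For $k=4$, a conjecture from the 1970s was recently proved by Liu, Feng, Wang and Zhang~\cite{LFWZ}: the answer is $v\equiv1\pmod{12}$ with $v\ne25,37$. For $k\ge6$ there are no such families~\cite{BKT}. This leaves $k=5$, where counting and parity force $v\equiv1\pmod{40}$. Some small examples are known, beginning with $v=121,161,201$, and product constructions turn these into infinite families (see~\cite{GMS,Mathon,Wild}). The products are enough to cover all but $o(N)$ elements of $[N]$ for every $N$, and this approximate version of Problem~\ref{prob} is the subject of a recent paper of Ma and Yi~\cite{MY}. However, we know of no earlier result that gives a $(v,5,1)$-PDF for a positive proportion of the orders $v$.

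In this note we solve the case $k=5$ for all sufficiently large $v$, and for all $\lambda$ at once.

\begin{thm}\label{thm:pdf}
There is a constant $v_0$ so that the following holds. For odd $v\ge v_0$ and any $\lambda\ge1$, a $(v,5,\lambda)$-PDF exists if and only if
\[
\lambda(v-1)\equiv0\pmod{20}\qquad\text{and}\qquad\lambda(v^2-1)\equiv0\pmod{16}.
\]
In particular, a $(v,5,1)$-PDF with $v\ge v_0$ exists if and only if $v\equiv1\pmod{40}$.
\end{thm}

We do not compute $v_0$, so finitely many orders remain undecided.

Problem~\ref{prob} has several well-studied relatives. A graph with $m$ edges is {\em graceful} if its vertices have distinct labels in $\{0,\ldots,m\}$ whose differences along the edges are $1,\ldots,m$. The {\em windmill} $K_5^{(t)}$ consists of $t$ copies of $K_5$ that share one vertex (see~\cite{Bermond,Gallian}). A {\em $(t,4)$ difference triangle set} is a collection of $t$ sets of five integers whose $10t$ positive differences are distinct, and its {\em scope} is the largest of these differences. Minimizing the scope is a standard problem in coding theory (see~\cite{CC,Klove,Shearer}). If the differences are $c,c+1,\ldots,c+10t-1$, then the collection is a {\em perfect system with threshold $c$}.

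\begin{cor}\label{cor:apps}
There is a constant $t_0$ such that the following hold for all $t\ge t_0$.
\begin{enumerate}[(i)]
\item The windmill $K_5^{(t)}$ is graceful if and only if $t$ is even.
\item The minimum scope of a $(t,4)$ difference triangle set is $10t$ for even $t$ and $10t+1$ for odd $t$.
\item For $1\le c\le t/t_0$, a perfect system of $t$ five-element sets with threshold $c$ exists if and only if $t$ is even.
\end{enumerate}
\end{cor}

Our argument does not need the set of differences to be an interval, and it applies to many graphs besides $K_5$.

\begin{defn}
Let $F$ be a graph with $m\ge1$ edges. Given a labeling $x:V(F)\to\ent$, the {\em length} of an edge $uu'$ is $|x_u-x_{u'}|$. If the labels are distinct and the $m$ lengths are distinct, then the set of lengths is an {\em $F$-block}. A finite set $D$ of positive integers is {\em $F$-decomposable} if it is a disjoint union of $F$-blocks. It is {\em $F$-admissible} if $m$ divides $|D|$ and, in the case that all degrees of $F$ are even, the sum of the elements of $D$ is even.
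\end{defn}

We drop the prefix $F$ when it is clear. The sum of the lengths in a labeling has the same parity as $\sum_u\deg(u)x_u$, so decomposable sets are admissible. Our main theorem is a converse for dense sets.

\begin{thm}\label{thm:main}
Let $F$ be a graph with $2\le\chi(F)\le5$. There are positive constants $\kappa=\kappa(F)$ and $N_0=N_0(F)$ such that, for $N\ge N_0$, every $F$-admissible set $D\subseteq[N]$ with $|D|\ge(1-\kappa)N$ is $F$-decomposable.
\end{thm}

By~\cite{BKT}, the statement is false for $F=K_6$, so the bound on $\chi(F)$ cannot be raised. The main step towards Theorem~\ref{thm:main} is the following almost-perfect version.

\begin{thm}\label{thm:almost}
Let $F$ be a graph with $2\le\chi(F)\le5$. There is a constant $\gamma=\gamma(F)>0$ such that, for each $\delta>0$ and all sufficiently large $N$, every $D\subseteq[N]$ with $|D|\ge(1-\gamma)N$ has an $F$-decomposable subset of size at least $|D|-\delta N$.
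\end{thm}

The point is that $\gamma$ does not depend on $\delta$. We may put aside an arbitrary set of $\gamma N$ integers, and still pack the others with a leftover that is far smaller than that set.

Our starting point is an idea of Bennett, Cushman, Dudek and P\'erez-Gim\'enez~\cite{BCDP}. To pack triangles in the one-dimensional random geometric graph, they design a random triangle in which a randomly chosen side has uniformly distributed length. Its distribution uses short and long edges at the right rates, so it gives a fractional packing, which a theorem of Kahn~\cite{Kahn} rounds to an almost-perfect one. We follow the same plan with five points, and we pack the lengths themselves. One random configuration with uniform lengths is not enough for Theorem~\ref{thm:almost}, because it may have no room to adapt to the missing integers. So we prove that every distribution close to the uniform one can also be achieved. There is not much room here. Among the ten differences of $x_1<\cdots<x_5$, the three numbers $x_5-x_1$, $x_5-x_2$, $x_4-x_1$ make up exactly half of the total, while the largest $30\%$ of the elements of $[N]$ make up only about $51\%$ of its sum.

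We pass from Theorem~\ref{thm:almost} to Theorem~\ref{thm:main} by the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorbers come from transformers in the sense of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, which we label with generic linear forms. Gadgets with free parameters are used in a similar way, in groups, by M\"uyesser and Pokrovskiy~\cite{MP}. The random reserve, and the way we link absorbers along a path, follow Delcourt and Postle~\cite{DP}.

\smallskip

\paragraph{{\bf Paper organization:}}
Section~\ref{sec:five} constructs the random five-point configurations. We use them in Section~\ref{sec:almost} to prove Theorem~\ref{thm:almost}. In Section~\ref{sec:absorb} we build absorbers and prove Theorem~\ref{thm:main}, and in Section~\ref{sec:pdf} we deduce Theorem~\ref{thm:pdf} and Corollary~\ref{cor:apps}. Section~\ref{sec:final} lists some questions.

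\section{Five random points with uniform differences}\label{sec:five}

For $\ell\ge1$, let $M_\ell=(11^\ell-1)/2$ and $\Omega_\ell=\{0,\ldots,M_\ell\}^5$. The {\em profile} of $X\in\Omega_\ell$ is the vector $p(X)=(p_0(X),\ldots,p_{M_\ell}(X))$, where $p_j(X)$ counts the pairs $i<i'$ with $|X_i-X_{i'}|=j$. Let
\[
\omega_\ell=(1,2,2,\ldots,2)\in\real^{M_\ell+1}.
\]
Then $11^{-\ell}\omega_\ell$ is the distribution of the absolute value of a uniform element of $\{-M_\ell,\ldots,M_\ell\}$.

\begin{RE}\label{RE:digit}
Choose one of the six vectors below with the stated probability, and permute its coordinates uniformly at random. Call the result $U\in\Omega_1$.
\[
\begin{array}{c|c|c|c}
\text{row}&\text{vector}&\text{profile}&\text{probability}\\ \hline
1&(0,1,2,4,5)&(0,3,2,2,2,1)&2/22\\
2&(0,0,2,4,5)&(1,1,3,1,2,2)&5/22\\
3&(0,0,1,3,5)&(1,2,2,2,1,2)&2/22\\
4&(0,0,3,4,5)&(1,2,1,2,2,2)&11/22\\
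5&(0,0,2,3,5)&(1,1,3,3,0,2)&1/22\\
6&(0,0,2,3,4)&(1,2,3,2,2,0)&1/22
\end{array}
\]
\end{RE}

\begin{lem}\label{lem:digit}
For $i\ne i'$, the difference $U_i-U_{i'}$ is uniform on $\{-5,\ldots,5\}$. Moreover, the six profiles in the table span $\real^6$.
\end{lem}

\begin{proof}
The expected profile is $\frac1{22}(20,40,40,40,40,40)=\frac{10}{11}\omega_1$. Because of the random permutation, $U_i-U_{i'}$ is symmetric and its distribution does not depend on the pair. This gives the first statement.

Suppose $(b_0,\ldots,b_5)$ is orthogonal to the six profiles. Then it is orthogonal to $\omega_1$, and hence to each profile minus $\omega_1$. Rows 3, 4 and 6 give $b_4=b_2=b_5=0$. Rows 2 and 5 then give $b_1+b_3=b_1-b_3=0$, and row 1 gives $b_0=0$.
\end{proof}

We use independent copies of $U$ as digits in base $11$. This is a probabilistic form of the product constructions in~\cite{Mathon,Wild}. If $U^{(1)},U^{(2)},\ldots$ are such copies, then Lemma~\ref{lem:digit} shows that the vector
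\begin{equation}\label{eq:xi}
\xi=\sum_{n\ge1}11^{-n}U^{(n)}
\end{equation}
has $\xi_i-\xi_{i'}$ uniform on $[-1/2,1/2]$ for all $i\ne i'$. The next lemma provides the freedom to perturb the uniform distribution.

\begin{lem}\label{lem:interior}
For each $\ell\ge1$, the profiles $p(X)$ with $X\in\Omega_\ell$ span $\real^{M_\ell+1}$, and $\omega_\ell=\sum_{X\in\Omega_\ell}c_Xp(X)$ for some coefficients $c_X$ that are all strictly positive.
\end{lem}

\begin{proof}
It is enough to find a random vector in $\Omega_\ell$ whose expected profile is a multiple of $\omega_\ell$ and whose possible values have profiles spanning $\real^{M_\ell+1}$. Indeed, $\omega_\ell$ is then a strictly positive combination of these spanning profiles, and hence so is $\omega_\ell-\eps\sum_{X\in\Omega_\ell}p(X)$ for small $\eps>0$.

For $\ell=1$ we take $U$. Suppose the lemma holds for $\ell$. Choose an element of $\Omega_\ell$ with probabilities proportional to the $c_X$, permute its coordinates at random, and call the result $X$. Then $X$ can take every value in $\Omega_\ell$, and each $X_i-X_{i'}$ is uniform on $\{-M_\ell,\ldots,M_\ell\}$. Take $U$ independent of $X$. Since $11M_\ell+5=M_{\ell+1}$, the vector $11X+U$ lies in $\Omega_{\ell+1}$ and its differences are uniform on $\{-M_{\ell+1},\ldots,M_{\ell+1}\}$.

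It remains to check the spanning property. Let $f$ be an even function on $\{-M_{\ell+1},\ldots,M_{\ell+1}\}$ such that
\begin{equation}\label{eq:orth}
\sum_{i<i'}f\big(11(X_i-X_{i'})+U_i-U_{i'}\big)=0
\end{equation}
for every $X\in\Omega_\ell$ and every possible value of $U$. We must show that $f=0$. For $|r|\le5$ and $|d|\le M_\ell$, put $f_r(d)=f(11d+r)$. Fix a value of $U$ with $U_1-U_2=r$, fix $X_3,X_4,X_5$, and take the alternating sum of~\eqref{eq:orth} over $X_1\in\{j,j+1\}$ and $X_2\in\{j',j'+1\}$. Only the pair $\{1,2\}$ survives, and we get
\[
f_r(d+1)-2f_r(d)+f_r(d-1)=0,\qquad d=j-j'.
\]
This holds whenever $|d|<M_\ell$, so $f_r(d)=a_rd+b_r$ for some reals $a_r,b_r$. Since $f$ is even, $a_{-r}=-a_r$ and $b_{-r}=b_r$.

Setting $X=0$ in~\eqref{eq:orth} and using Lemma~\ref{lem:digit}, we find that every $b_r$ is zero. Now set $X=(1,0,0,0,0)$ and let $U$ run through rows 2 to 6 of the table. This gives
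\[
a_2+a_4+a_5=a_1+a_3+a_5=a_3+a_4+a_5=a_2+a_3+a_5=a_2+a_3+a_4=0.
\]
Comparing these sums shows that $a_1=\cdots=a_5$, so they all vanish. Thus $f=0$.
\end{proof}

\section{Almost-perfect packings. Proof of Theorem~\ref{thm:almost}}\label{sec:almost}

In this section and the next, $F$ is a fixed graph with $m$ edges and $\varphi:V(F)\to[5]$ is a proper coloring. We assume $m\ge2$, since for $m=1$ every set is decomposable. Constants in $O(\cdot)$ depend only on $F$, and $o(1)$ refers to $N\to\infty$ with all other parameters fixed.

A {\em weighting} $w$ assigns a nonnegative real to each block contained in $[N]$. Its {\em load} at $y\in[N]$ and its {\em codegree} are
\[
\partial w(y)=\sum_{B\ni y}w(B)\qquad\text{and}\qquad\alpha(w)=\max_{y\ne y'}\sum_{B\ni y,y'}w(B).
\]
For functions on $[N]$ we write $\|h\|_1=\sum_y|h(y)|$ and $\|h\|_\infty=\max_y|h(y)|$. Here is Kahn's theorem, applied to the $m$-uniform hypergraph of blocks contained in $D$.

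\begin{lem}[Theorem 1.2 in~\cite{Kahn}]\label{lem:Kahn}
For each $\eps>0$ there is $\alpha_0=\alpha_0(m,\eps)>0$ with the following property. If a weighting $w$ is supported on blocks contained in $D$, has all loads at most $1$, and has $\alpha(w)<\alpha_0$, then $D$ contains at least $(1-\eps)\sum_Bw(B)$ pairwise disjoint blocks.
\end{lem}

We will often use the following elementary fact. Consider independent random variables, each uniform on at least $L$ integers. Then $r$ affine forms in these variables with linearly independent linear parts take $r$ prescribed values with probability at most $L^{-r}$. (Condition on all variables outside a nonsingular $r\times r$ minor.) In particular, a form that is not identically zero vanishes with probability at most $1/L$. Note that the forms $x_u-x_{u'}$ of two different edges of $F$ are linearly independent, and they remain so if one label is fixed to be $0$.

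Fix $\ell$ such that $Q=11^\ell\ge20m$, and put $M=M_\ell$. We split $[N]$ into the {\em cells}
\[
I_j=\{y\in[N]:(2j-1)N/Q<y\le(2j+1)N/Q\},\qquad0\le j\le M.
\]
Thus $|I_0|=N/Q+O(1)$ and $|I_j|=2N/Q+O(1)$ for $j\ge1$. A {\em step function} is a function $s$ on $[N]$ with a constant value $s_j$ on each $I_j$. By Lemma~\ref{lem:interior}, there are a constant $\sigma=\sigma(F)\in(0,1)$ and affine functions $c_X(s)$ of $(s_0,\ldots,s_M)$ such that
\begin{equation}\label{eq:cX}
\sum_{X\in\Omega_\ell}c_X(s)\frac{p(X)}{10}=\frac{(s_0,2s_1,\ldots,2s_M)}{Q},
\end{equation}
and $c_X(s)\ge0$ whenever $\|s-1\|_\infty\le\sigma$. For such $s$, summing the coordinates in~\eqref{eq:cX} gives $\sum_Xc_X(s)\le2$.

We use two ways to generate a random block. The first one will produce loads that are close to step functions.

\begin{RE}\label{RE:cells}
The input is a vector $X\in\Omega_\ell$ and a small constant $\theta>0$.
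\begin{enumerate}[(i)]
\item Independently choose $\xi$ as in~\eqref{eq:xi}, a uniform permutation $\pi$ of $[5]$, and a uniform $\zeta_u\in\{1,\ldots,\lceil\theta N\rceil\}$ for each $u\in V(F)$.
\item Give each vertex $u$ the label
\[
x_u=\left\lfloor\frac{2N}{Q}(X_i+\xi_i)\right\rfloor+\zeta_u,\qquad\text{where }i=\pi(\varphi(u)).
\]
\item If this labeling defines a block contained in $[N]$, output that block. Otherwise the experiment fails.
\end{enumerate}
\end{RE}

Let $\nu_X(B)$ be the probability that the output is $B$.

\begin{lem}\label{lem:nu}
We have $\|\partial\nu_X\|_\infty\le2m/(\theta N)$ and $\alpha(\nu_X)\le4m^2/(\theta N)^2$. Moreover,
\[
\Big\|\partial\nu_X-m\sum_{j=0}^M\frac{p_j(X)}{10}\frac{\one_{I_j}}{|I_j|}\Big\|_1=O(\theta)+o(1).
\]
\end{lem}

\begin{proof}
The first two bounds follow by conditioning on $\xi,\pi$ and using the randomness of the $\zeta_u$. For the same reason, two labels or two lengths coincide with probability $o(1)$.

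Fix an edge $uu'$ and condition on $\pi$. Let $i\ne i'$ be the indices assigned to $u,u'$. Then
\[
\tau=\frac{2N}{Q}(X_i-X_{i'}+\xi_i-\xi_{i'})
\]
is uniform on the real interval of length $2N/Q$ centered at $(2N/Q)(X_i-X_{i'})$. We have $x_u-x_{u'}=\lfloor\tau\rfloor+r+\zeta_u-\zeta_{u'}$, where $r\in\{0,1\}$ is determined by $\xi$. Dropping $r$ changes this distribution by at most $1/(\theta N)$ in total variation, as one sees by conditioning on everything except $\zeta_u$. Dropping $\zeta_u-\zeta_{u'}$ then changes it by $O(\theta)+o(1)$, because this term is independent of $\tau$ and has absolute value at most $\theta N$. So the length of $uu'$ is within $O(\theta)+o(1)$ of being uniform on $I_j$, where $j=|X_i-X_{i'}|$. In particular, the experiment fails with probability $O(\theta)+o(1)$.

Over the choice of $\pi$, the value $j$ occurs with probability $p_j(X)/10$. Summing over the $m$ edges completes the proof.
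\end{proof}

The second experiment covers one prescribed length and spreads out the others. Fix an edge $ab$ of $F$.

\begin{RE}\label{RE:rooted}
The input is $d\in[N]$. Put $x_a=0$ and $x_b=d$, and choose all other labels independently and uniformly from $\{0,\ldots,N\}$. If this labeling defines a block, output it. Otherwise the experiment fails.
\end{RE}

All lengths here are at most $N$, and the probability of failure is $O(1/N)$. Let $\mu_d(B)$ be the probability that the output is $B$. For $y\in[N]$, let $K(d,y)$ be the expected number of edges other than $ab$ that have length $y$, whether or not the experiment fails. An edge at $a$, an edge at $b$, and an edge avoiding both contribute
\[
\frac1{N+1},\qquad\frac{\one_{y\le d}+\one_{y\le N-d}}{N+1},\qquad\frac{2(N+1-y)}{(N+1)^2},
\]
respectively. Define $Th(y)=\sum_{d\in[N]}h(d)K(d,y)$. From the three formulas we read off
\begin{equation}\label{eq:T}
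K(d,y)\le\frac{2m}N,\qquad\|Th\|_\infty\le2m\|h\|_\infty,\qquad|Th(y+1)-Th(y)|\le\frac{2m}{N}\|h\|_\infty.
\end{equation}
For $h\ge0$, the weighting $\mu_h=\sum_dh(d)\mu_d$ satisfies
\begin{equation}\label{eq:mu}
\partial\mu_h\le h+Th,\qquad\|\partial\mu_h-h-Th\|_1=O(\|h\|_\infty),\qquad\alpha(\mu_h)\le\frac{4m^2}{N}\|h\|_\infty.
\end{equation}
The first two statements hold because $h+Th-\partial\mu_h$ is the contribution of the failed outcomes. For the third, note that $\frac1N\sum_d\mu_d$ describes the experiment with $x_b$ uniform on $[N]$, so it has codegree at most $4m^2/N^2$.

Together, the two experiments can produce any load close to $1$, however irregular it is.

\begin{lem}\label{lem:flex}
Let $\rho=\sigma/(20m)$, and let $\cG$ be the set of functions $g:[N]\to[1-\rho,1+\rho]$. For each $\eps>0$ there is $C=C(F,\eps)$ such that, for large $N$, there is an affine map $g\mapsto w_g$ from $\cG$ to weightings with
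\[
\|\partial w_g-g\|_1\le\eps N,\qquad\|\partial w_g\|_\infty\le C,\qquad\alpha(w_g)\le C/N.
\]
\end{lem}

\begin{proof}
Let $P$ be the operator that replaces a function by its average on each cell. Two elements of a cell differ by at most $2N/Q$, so~\eqref{eq:T} gives
\[
\|(\mathrm{Id}-P)Th\|_\infty\le\frac{4m}{Q}\|h\|_\infty\le\frac15\|h\|_\infty
\]
for every $h$. Therefore the equation
\begin{equation}\label{eq:h}
h=4\rho+(\mathrm{Id}-P)(g-Th)
\end{equation}
has a unique solution $h$, which is an affine function of $g$. For $g\in\cG$ we have $\|(\mathrm{Id}-P)g\|_\infty\le2\rho$. Hence $\|h\|_\infty\le6\rho+\|h\|_\infty/5$, that is, $\|h\|_\infty\le7.5\rho$. Using~\eqref{eq:h} once more, we get $h\ge4\rho-2\rho-1.5\rho>0$.

By~\eqref{eq:h}, the function
\[
s=g-h-Th=P(g-Th)-4\rho
\]
is a step function. It depends affinely on $g$, and $\|s-1\|_\infty\le5\rho+15m\rho\le\sigma$. So
\[
w_g=\frac Nm\sum_{X\in\Omega_\ell}c_X(s)\nu_X+\mu_h
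\]
is nonnegative and affine in $g$. By Lemma~\ref{lem:nu} and~\eqref{eq:cX}, the load of the first term differs from $s$ by $(O(\theta)+o(1))N$ in $\|\cdot\|_1$. By~\eqref{eq:mu}, the load of the second differs from $h+Th=g-s$ by $O(1)$. The first bound follows if $\theta$ is small enough given $F$ and $\eps$. The other two bounds follow from Lemma~\ref{lem:nu}, \eqref{eq:T} and~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $\gamma=\rho/(12m^2)$ and $\eps=\min\{\gamma,\delta/(m+2)\}$. Take $C$ and $w_g$ from Lemma~\ref{lem:flex}, and put $S=[N]\setminus D$. We will discard the blocks that meet $S$ and make up for the lost load with Random Experiment~\ref{RE:rooted}. This repair adds a little load elsewhere, and we choose $g$ to cancel it.

For $d\in D$, Random Experiment~\ref{RE:rooted} outputs a block contained in $D$ with probability at least $1-2m\gamma-O(1/N)\ge1/2$. Let $\mu'_d$ be the distribution of the output conditional on this event. Then $\mu'_d\le2\mu_d$, and
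\[
\partial\mu'_d=\one_{\{d\}}+K'(d,\cdot)\qquad\text{with}\qquad0\le K'(d,y)\le4m/N.
\]
Write $w_g=w'_g+w''_g$, where $w'_g$ is the restriction of $w_g$ to the blocks contained in $D$. For $d\in D$ let $h_g(d)=\partial w''_g(d)$, and let $h_g=0$ on $S$. Then $0\le h_g\le C$. Every block in the support of $w''_g$ meets $S$, so
\[
\|h_g\|_1\le m\sum_{y\in S}\partial w_g(y)\le m(2\gamma+\eps)N\le3m\gamma N.
\]
It follows that the function
\[
e_g(y)=\sum_{d\in D}h_g(d)K'(d,y)
\]
takes values in $[0,12m^2\gamma]=[0,\rho]$. Thus $g\mapsto1-e_g$ is a continuous map from the cube $\cG$ to itself. By Brouwer's theorem there is $g\in\cG$ with $g=1-e_g$. For this $g$, set
\[
w=w'_g+\sum_{d\in D}h_g(d)\mu'_d.
\]
This weighting is supported on blocks contained in $D$. On $D$ we have
\[
\partial w=\partial w'_g+h_g+e_g=\partial w_g+1-g,
\]
and so $\sum_{y\in D}|\partial w(y)-1|\le\eps N$. Also, $\alpha(w)\le(1+8m^2)C/N=o(1)$ by~\eqref{eq:mu}.

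The total weight of $w$ is at least $(|D|-\eps N)/m$. Go through the elements of $D$, and whenever one has load above $1$, lower the weights of blocks containing it until its load is $1$. This removes weight at most $\eps N$ in all. Lemma~\ref{lem:Kahn} now gives disjoint blocks in $D$ that cover at least
\[
(1-\eps)\big(|D|-(m+1)\eps N\big)\ge|D|-\delta N
\]
elements.
\end{proof}

\section{Absorption. Proof of Theorem~\ref{thm:main}}\label{sec:absorb}

An {\em absorber} for a set $Y$ is a set $A$, disjoint from $Y$, such that both $A$ and $A\cup Y$ are decomposable. We obtain absorbers from decompositions of graphs. A graph $G$ is {\em $F$-divisible} if $m$ divides its number of edges and the greatest common divisor of the degrees of $F$ divides every degree of $G$. An {\em $F$-decomposition} of $G$ is a partition of its edges into copies of $F$.

\begin{lem}[Barber, K\"uhn, Lo and Osthus~\cite{BKLO}]\label{lem:BKLO}
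There is $\eps_F>0$ such that, for all sufficiently large $n$, every $F$-divisible graph with $n$ vertices and minimum degree at least $(1-\eps_F)n$ has an $F$-decomposition.
\end{lem}

\begin{lem}\label{lem:transformer}
Let $\Gamma$ be an even cycle whose edges are alternately red and blue. There is a graph $J$, containing $V(\Gamma)$ as an independent set, such that adding the red edges to $J$ gives a graph with an $F$-decomposition, and so does adding the blue edges to $J$.
\end{lem}

\begin{proof}
Take a large $n\equiv1\pmod{2m}$, so that $K_n$ is $F$-divisible, and place $\Gamma$ in $K_n$. For each pair of vertices of $\Gamma$ that is not a red edge, delete the edges of a copy of $F$ that has this pair as an edge. Choose the remaining vertices of these copies to be all distinct and outside $\Gamma$. The resulting graph $G$ is $F$-divisible, its complement has a number of edges independent of $n$, and it induces exactly the red edges on $V(\Gamma)$. Let $J$ be $G$ without the red edges. Adding the blue edges to $J$ gives a graph with the same degrees as $G$. Lemma~\ref{lem:BKLO} applies to both graphs.
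\end{proof}

\begin{lem}\label{lem:absorber}
There are positive constants $C_0,\eta$, depending only on $F$, such that the following holds for large $N$. If $Y\subseteq[3N/4]$ is admissible, $|Y|\le2m+1$, and $W\subseteq[N]$ has $|W|\le\eta N$, then $Y$ has an absorber $A\subseteq[N]\setminus W$ with $|A|\le C_0$.
\end{lem}

\begin{proof}
Let $Y=\{y_1,\ldots,y_s\}$. If $s=0$ we take $A=\emptyset$, so assume $s\in\{m,2m\}$. Choose signs $\epsilon_j\in\{-1,1\}$ one at a time so that all partial sums of $\epsilon_1y_1,\ldots,\epsilon_sy_s$ lie in $[-3N/4,3N/4]$. The plan is to exchange $Y$ for $s/m$ blocks along an alternating cycle.

Let $F^*$ be the disjoint union of $s/m$ copies of $F$, with vertices $1,\ldots,q$. Label vertex $i$ by $2z_i+r_i$, where $z_i$ is a variable and $r_i\in\{0,1\}$. If the sum of $Y$ is even, let every $r_i$ be $0$. Otherwise $F$ has a vertex of odd degree, because $Y$ is admissible, and we let $r_i=1$ at exactly one vertex of odd degree. For each edge of $F^*$, subtract the label of its smaller vertex from the label of its larger vertex, and call the resulting affine forms $b_1,\ldots,b_s$. The linear part of each $b_j$ is positive at $(z_1,\ldots,z_q)=(1,\ldots,q)$, so every nonempty sum of these forms is nonconstant. By the choice of the $r_i$,
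\[
h=\frac12\sum_{j=1}^s(\epsilon_jy_j+b_j)
\]
is a nonconstant affine form with integer coefficients and integer constant term.

Take a new variable $z_0$ and put $g=z_0$ and $g'=-h-z_0$. The $2s+4$ {\em steps}
\begin{equation}\label{eq:steps}
\epsilon_1y_1,\ b_1,\ \epsilon_2y_2,\ b_2,\ \ldots,\ \epsilon_sy_s,\ b_s,\ g,\ g,\ g',\ g'
\end{equation}
sum to zero. Label the vertices of a cycle $\Gamma$ of length $2s+4$ by the partial sums of~\eqref{eq:steps}, starting with $0$. Color the odd-numbered steps red and the even-numbered steps blue. So the red steps are the $\epsilon_jy_j$ together with $g,g'$, and the blue steps are the $b_j$ together with $g,g'$. Take $J$ from Lemma~\ref{lem:transformer}, and label each vertex of $J$ outside $\Gamma$ by a new variable of its own. Let $\cL$ be the list consisting of $b_1,\ldots,b_s,g,g'$ and, for each edge of $J$, the difference of the labels of its ends. The size of $\cL$ is at most a constant $C_0=C_0(F)$.

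\begin{claim}\label{claim:forms}
The vertices of $J$ are labeled by distinct forms. The forms in $\cL$ are nonconstant, and no two of them are equal up to sign.
\end{claim}

Assume the claim for now. Give the variables independent uniform values in $[L]$, where $L=\lfloor cN\rfloor$ and $c=c(F)>0$ is small. The labels on $\Gamma$ have absolute value at most $3N/4+O(L)$, and every edge of $J$ has an end with label in $[L]$. Also $|g'|\le3N/8+O(L)$, while $g$ and the $b_j$ are $O(L)$. So for small $c$ all forms in $\cL$ have absolute value at most $N$. By Claim~\ref{claim:forms}, with probability $1-O(1/L)$ these absolute values are positive and distinct, and the labelings of $J$ and of $F^*$ are injective. The probability that one of the absolute values lies in $W\cup Y$ is at most $2C_0|W\cup Y|/L$, which is below $1/2$ if $\eta$ is small.

Fix an outcome in which nothing goes wrong, and let $A$ be the set of absolute values of the forms in $\cL$. In $J$ plus the blue edges, each element of $A$ is the length of exactly one edge and there are no other lengths. Hence an $F$-decomposition of this graph splits $A$ into blocks. In the same way, $J$ plus the red edges splits $(A\cup Y)\setminus\{|b_1|,\ldots,|b_s|\}$ into blocks, and $F^*$ splits $\{|b_1|,\ldots,|b_s|\}$ into blocks. Thus $A$ is an absorber for $Y$.

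We finish by proving Claim~\ref{claim:forms}. The difference of two labels on $\Gamma$ is the sum of a nonempty run of consecutive steps of~\eqref{eq:steps} that omits the last step. If the run contains neither $g$ nor $g'$, then it is a single step $\epsilon_jy_j\ne0$, or it contains some $b_j$ and has nonconstant sum. Otherwise the coefficient of $z_0$ in its sum is nonzero, unless the run is exactly $g,g'$, in which case the sum is $-h\ne0$. So the labels on $\Gamma$ are distinct, and therefore so are all labels of $J$.

Since $V(\Gamma)$ is independent in $J$, the form of an edge of $J$ involves the variable of a vertex outside $\Gamma$. Up to sign, this form determines the ends of the edge that lie outside $\Gamma$, and also the label of the end on $\Gamma$ if there is one. So it determines the edge. The other forms in $\cL$ involve only $z_0,\ldots,z_q$. The $b_j$ involve distinct pairs of variables and avoid $z_0$, whereas $g$ and $g'$ both involve $z_0$. Finally, $g+g'=-h$ and $g-g'=2z_0+h$ are both nonzero. This proves the claim.
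\end{proof}

Call a set of $m-1$ even numbers and one odd number a {\em connector}. A connector has a subset with any prescribed size modulo $m$ and any prescribed sum modulo $2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Theorem~\ref{thm:almost} and $C_0,\eta$ from Lemma~\ref{lem:absorber}. Put $C_1=2^{2m+1}C_0+m+1$, and choose $\kappa>0$ with
\[
(2C_1+1)\kappa\le\min\{\gamma,\eta,1/(100m)\}.
\]
Let $D\subseteq[N]$ be admissible with $|D|\ge(1-\kappa)N$, and let $D'=D\cap[3N/4]$. We begin by choosing a reserve. Let $\beta=\kappa^{m-1}/(200m^2)$.

\begin{claim}\label{claim:reserve}
There is $Z\subseteq D'$ with $|Z|\le2\kappa N$ such that each $d\in[N]$ lies in at least $\beta N$ blocks that are contained in $Z\cup\{d\}$ and pairwise meet only in $d$.
\end{claim}

To see this, fix $d$ and run Random Experiment~\ref{RE:rooted} with the random labels drawn from the integers in $[N/4,3N/4]$ instead. The probability of failure is still $O(1/N)$. Each edge other than $ab$ has length at most $3N/4$, and has any given length with probability at most $5/N$. So for any set of at most $N/(50m)$ forbidden numbers, some block contains $d$ and has its other elements in $[3N/4]$ and not forbidden. We can therefore greedily choose $\lfloor N/(100m^2)\rfloor$ blocks in $D'\cup\{d\}$ that contain $d$ and are otherwise disjoint. Now put each element of $D'$ in $Z$ independently with probability $\kappa$. For each $d$, the number of its chosen blocks that lie in $Z\cup\{d\}$ is binomial with mean $(2+o(1))\beta N$. Claim~\ref{claim:reserve} follows from the Chernoff bound and a union bound over $d$.

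Write $Z=\{z_1,\ldots,z_n\}$. The set $D'\setminus Z$ has at least $N/4$ elements of each parity, so it contains disjoint connectors $E_1,\ldots,E_{n-1}$. Let $E$ be their union, put $E_0=E_n=\emptyset$, and define
\[
R_i=E_{i-1}\cup\{z_i\}\cup E_i\qquad(1\le i\le n).
\]
For each $i$ and each admissible $Y\subseteq R_i$ in turn, Lemma~\ref{lem:absorber} gives an absorber $A_{i,Y}$ for $Y$ that avoids $[N]\setminus D$, $Z$, $E$ and all earlier absorbers. Indeed, there are never more than $\kappa N+C_1n\le\eta N$ elements to avoid. Let $A$ be the union of these absorbers. Note that $A$ is decomposable.

The set $D\setminus(Z\cup E\cup A)$ has at least $(1-\gamma)N$ elements. By Theorem~\ref{thm:almost} with $\delta=\beta/m$, it contains disjoint blocks that cover all but at most $\beta N/m$ of them. Cover the leftover elements $d$ one at a time, each by a block whose other elements are unused elements of $Z$. This is possible by Claim~\ref{claim:reserve}, since fewer than $\beta N$ elements of $Z$ are ever used, and each of them spoils at most one of the blocks available for $d$.

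The uncovered part of $D$ is now $Z'\cup E\cup A$ for some $Z'\subseteq Z$. Since $D$, $A$ and all blocks are admissible, so is $Z'\cup E$. We partition it into admissible sets $Y_i\subseteq R_i$ as follows. For $i=1,\ldots,n-1$, let $Y_i$ consist of the unused part of $E_{i-1}$, the element $z_i$ if $z_i\in Z'$, and a subset of the connector $E_i$ that makes $Y_i$ admissible. What remains is a set $Y_n\subseteq R_n$, and it is admissible because $Z'\cup E$ is. Each set $Y_i\cup A_{i,Y_i}$ is decomposable, and so is each of the other absorbers. This completes the decomposition of $D$.
\end{proof}

\section{Block size five. Proofs of Theorem~\ref{thm:pdf} and Corollary~\ref{cor:apps}}\label{sec:pdf}

In this section $F=K_5$. So a set is admissible when its size is a multiple of $10$ and its sum is even.

\begin{proof}[Proof of Theorem~\ref{thm:pdf}]
Let $v=2N+1$. The two congruences say that $10$ divides $\lambda N$ and that $\lambda N(N+1)/2$ is even. They are necessary because any five integers have ten positive differences with an even sum.

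Conversely, suppose they hold. The labels $1,2,4,8,16$ give the block
\[
B=\{1,2,3,4,6,7,8,12,14,15\}.
\]
The sets $H_0=B\cup16B$ and $H_1=241H_0$, where $cB$ denotes $\{cb:b\in B\}$, are disjoint and decomposable, and each contains a connector. Take $\lambda$ copies of $[N]$. For $i=1,\ldots,\lambda-1$ in turn, split $H_{i\bmod2}$ into two parts, delete the first part from copy $i$, and delete the second part from copy $i+1$. Using the connector, choose the first part so that what is left of copy $i$ is admissible. Altogether we have deleted a collection of blocks, so the congruences imply that what is left of copy $\lambda$ is admissible too. Each copy has lost at most $40$ elements. Hence Theorem~\ref{thm:main} decomposes all of them once $N$ exceeds an absolute constant. These blocks and the deleted ones cover each element of $[N]$ exactly $\lambda$ times, and their label sets form a $(v,5,\lambda)$-PDF.

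For $\lambda=1$ we have $N=10t$, and $N(N+1)/2=5t(10t+1)$ is even exactly when $t$ is even, that is, when $v\equiv1\pmod{40}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
A graceful labeling of $K_5^{(t)}$ gives a $(20t+1,5,1)$-PDF. Conversely, given such a family, translate each set so that its minimum is $0$, and give the label $0$ to the shared vertex. The other labels are themselves differences, so they are distinct and at most $10t$. Thus (i) follows from Theorem~\ref{thm:pdf}.

The scope in (ii) is at least $10t$, with equality exactly for a $(20t+1,5,1)$-PDF. This settles the case of even $t$, and gives the lower bound for odd $t$. For odd $t$ the set $[10t+1]\setminus\{10t\}$ is admissible, and Theorem~\ref{thm:main} gives the upper bound.

For (iii), the sum of $\{c,\ldots,c+10t-1\}$ is $10t(c-1)+5t(10t+1)$, which is even exactly when $t$ is. If $t_0$ is large and $c\le t/t_0$, then Theorem~\ref{thm:main} applies with $N=c+10t-1$.
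\end{proof}

\section{Concluding remarks}\label{sec:final}

Our use of Lemmas~\ref{lem:Kahn} and~\ref{lem:BKLO} puts any value of $v_0$ from this proof far beyond the reach of a computer search. Explicit constructions, such as those of~\cite{LFWZ} for block size four, will probably be needed for the remaining orders.

\begin{question}
Is there a $(v,5,1)$-PDF for every $v\equiv1\pmod{40}$ with $v\ge121$?
\end{question}

We used the hypothesis $\chi(F)\le5$ only in Random Experiment~\ref{RE:cells}. In particular, Section~\ref{sec:absorb} shows that any graph satisfying the conclusion of Theorem~\ref{thm:almost} also satisfies that of Theorem~\ref{thm:main}. We expect this to include many sparse graphs of large chromatic number.

\begin{question}
For which graphs $F$ is $[N]$ decomposable whenever it is admissible and $N$ is large?
\end{question}

\end{document}
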